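\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\baire}{\gw^\gw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Stable capacities and forcing: a short proof\footnote{AMS subject classification 03E40, 03E60, 31C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zapletal's theorem that stable capacities yield proper forcings and, under determinacy,
are inner regular and continuous in increasing wellordered unions. The proof of properness uses no games,
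and the rest needs only AD in place of AD+.
\end{abstract}

\section{Introduction}

An \emph{outer regular subadditive capacity} on a Polish space $X$ is a function $c:\cP(X)\to[0,\infty]$ such that

\begin{enumerate}
\item $c(\emptyset)=0$, $c$ is monotone, and $c(A\cup B)\leq c(A)+c(B)$;
\item (outer regularity) $c(A)$ is the infimum of $c(O)$ over all open $O\supset A$;
\item (continuity) $c(\bigcup_nA_n)=\sup_nc(A_n)$ for all sets $A_0\subset A_1\subset\dots$;
\item compact sets have finite capacity.
\end{enumerate}

By (1) and (3), $c$ is countably subadditive, so its null sets form a $\gs$-ideal $I_c$. The forcing $P_{I_c}$
consists of the Borel sets of positive capacity, with smaller sets as stronger conditions.
Zapletal \cite{z:potential} studied it under the following hypothesis.

\begin{definition}
The capacity $c$ is \emph{stable} if each open set $O$ has a Borel superset $\tilde O$ with $c(\tilde O)=c(O)$
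such that $c(O\cup E)>c(O)$ whenever $E$ is disjoint from $\tilde O$ and $c(E)>0$.
\end{definition}

The Newtonian, Riesz, Bessel and Stepr\=ans capacities are all stable \cite[Section 5]{z:potential}.
Our purpose is to reprove the main theorem of that paper.

\begin{theorem}
\label{maintheorem}
Let $c$ be a stable outer regular subadditive capacity on a Polish space $X$.
\begin{enumerate}
\item The forcing $P_{I_c}$ is proper.
\item (ZF+AD) Each subset of $X$ contains a Borel set of equal capacity, and
$c(\bigcup_{\ga<\lambda}A_\ga)=\sup_{\ga<\lambda}c(A_\ga)$ for each increasing sequence
$\langle A_\ga:\ga<\lambda\rangle$ of subsets of $X$, of any ordinal length.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{z:potential}, with the hypothesis AD+ weakened to AD. We do not treat the variations
on joins and Hausdorff measures in that paper. The two hardest ingredients of the original proof are removed.

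\begin{itemize}
\item Properness was derived from a game whose moves include open dense subsets of the forcing, by an appeal to
Borel determinacy. We observe instead that the inequality $c(O\cup C)>c(O)$ is witnessed by a basic open subset
of $O$ and a rational number. It therefore reflects to a countable elementary submodel which does not contain $O$,
and compactness does the rest.
\item Continuity in wellordered unions was proved by induction on the length, using Steel's theorem on
prewellorderings below $\Theta$ in which analytic sets are bounded. We read an analytic wellfounded relation
directly off the open covers of the sets $A_\ga$. Its rank is countable, so property (3) applies.
This handles all lengths at once.
\end{itemize}

The integer game below and its analysis are Zapletal's \cite[Lemma 2.6]{z:potential}. We let the second player
produce a witness along with his point, which is the usual device of unfolding, and we give the proof in full.
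The use of the set of generic points as a master condition is also his; see \cite{z:idealized} for the general theory.
There are two precedents for our treatment of wellordered unions. Crone, Fishman and Jackson \cite{cfj} use an
unfolded game to control the Hausdorff dimension of such unions under AD, and in \cite{z:preservation} a
boundedness theorem for inductive definitions reduces a transfinite capacity estimate to its countable stages.

Set theoretic notation is as in \cite{jech}. For $R\subset X\times\baire$, $\dom(R)$ is the projection of $R$ to $X$.
We quote two classical theorems.

\begin{fact}[Choquet; {\cite[30.13]{kechris}}]
\label{choquet}
The capacity of an analytic set is the supremum of the capacities of its compact subsets.
\end{fact}

\begin{fact}[Boundedness; {\cite[31.1]{kechris}}]
\label{boundedness}
If $\prec$ is a wellfounded analytic relation on a Polish space, then its rank function
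$\rho(x)=\sup\{\rho(x')+1:x'\prec x\}$ takes only countably many values.
\end{fact}

\noindent The usual proofs of these facts need at most countable choice for reals, which follows from AD.
No other choice is used in part (2).

\section{Stable capacities}

Let $X\neq\emptyset$ and $c$ be as in Theorem~\ref{maintheorem}. Let $\cB$ be a countable basis of $X$ which contains
$\emptyset$ and is closed under finite unions, so that each open set is an increasing union of basic sets.
Let $M$ be any countable elementary submodel of a large $H_\theta$ with $X,c,\cB\in M$. Note that $\cB\subset M$.

\begin{lemma}
\label{steplemma}
Let $O\subset X$ be open, not necessarily in $M$. Let $B\in P_{I_c}\cap M$ satisfy $c(O\cup B)>c(O)$, and let
$D\in M$ be open dense in $P_{I_c}$. Then there is a compact set $C\subset B$ in $D\cap M$ with $c(O\cup C)>c(O)$.
\end{lemma}

\begin{proof}
Since $c(O)<c(O\cup B)\leq c(\tilde O)+c(B\setminus\tilde O)$, the Borel set $B\setminus\tilde O$ is a condition.
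As $D$ is open dense, Fact~\ref{choquet} gives a compact $C'\subset B\setminus\tilde O$ in $D$.
By stability, $c(O\cup C')>c(O)$. By continuity, there are a basic set $U\subset O$ and a rational $q$ with
$$c(U\cup C')>q>c(O).$$
Now $B,D,U,q\in M$, so by elementarity there is a compact $C\subset B$ in $D\cap M$ with $c(U\cup C)>q$.
Then $c(O\cup C)>q>c(O)$.
\end{proof}

\begin{corollary}
\label{propercorollary}
$P_{I_c}$ is a proper forcing.
\end{corollary}

\begin{proof}
Let $B\in P_{I_c}\cap M$, let $D_n:n\in\gw$ list the open dense subsets of $P_{I_c}$ in $M$, and consider the Borel set
$$G=B\cap\bigcap_n\bigcup(D_n\cap M).$$
We show that $c(G)=c(B)$. Let $O$ be open with $c(O)<c(B)$. Starting with $B_0=B$, use Lemma~\ref{steplemma}
to choose compact sets $B_{n+1}\subset B_n$ in $D_n\cap M$ with $c(O\cup B_{n+1})>c(O)$.
The sets $B_{n+1}\setminus O$ are compact, nonempty and decreasing, so they have a common point. It belongs to
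$G\setminus O$. Thus no such $O$ covers $G$, and outer regularity gives $c(G)=c(B)>0$.

Any condition below $G$ is covered by the countably many members of $D_n\cap M$, so it meets one of them in a set
of positive capacity. Hence each $D_n\cap M$ is predense below $G$, and $G\leq B$ is a master condition for $M$.
\end{proof}

For part (2), fix a continuous surjection $\pi:\baire\to X\times\baire$. Given a set $R\subset X\times\baire$
and a real $r\geq0$, the game $H(R,r)$ is played as follows. At round $k$, Player I chooses $U_k\in\cB$ so that
$$c(U_k)\leq r,\qquad\text{and for all }j<k,\quad U_j\subset U_k\text{ and }c(U_k)\leq c(U_j)+2^{-j}.$$
Then Player II either names a natural number or passes. Let $O=\bigcup_kU_k$. Player II wins if he names
infinitely many numbers, forming a sequence $z\in\baire$, and the pair $\langle x,y\rangle=\pi(z)$ satisfies
$\langle x,y\rangle\in R$ and $x\notin O$.

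Player I always has a legal move, as he may start with $\emptyset$ and may repeat his last move. By continuity,
\begin{equation}
\label{estimate}
c(O)\leq r\quad\text{and}\quad c(O)\leq c(U_j)+2^{-j}\text{ for all }j.\tag{$*$}
\end{equation}
Conversely, Player I can produce any open set $O$ with $c(O)\leq r$: write it as an increasing union of basic
sets $U_j$, and pass to a subsequence for which (\ref{estimate}) holds.

\begin{lemma}
\label{gamelemma}
(ZF+AD) If $0\leq r<c(\dom(R))$, then $R$ has an analytic subset $S$ with $c(\dom(S))\geq r$.
\end{lemma}

\begin{proof}
Suppose that Player II has a winning strategy in $H(R,r)$, and let $S\subset R$ be the set of all pairs it produces.
This is a continuous image of the closed subset of $\cB^\gw$ consisting of Player I's legal sequences, so it is
analytic. No open set of capacity $\leq r$ covers $\dom(S)$, since Player I could play that set and win.
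So $c(\dom(S))\geq r$.

By AD, it remains to defeat any given strategy $\gs$ for Player I. For a finite sequence $t$ of moves of
Player II, let $O_t$ be the open set which $\gs$ produces if Player II plays $t$ and then passes forever.
Choose Borel sets $\tilde O_t$ for these countably many $t$. Write $tjn$ for $t$ followed by $j$ passes and then
the number $n$, and let $E_{tn}=\bigcap_j\tilde O_{tjn}$.

\begin{claim}
$c(E_{tn}\setminus\tilde O_t)=0$.
\end{claim}

\begin{proof}
Let $V_j$ be the move of $\gs$ after $t$ and $j$ passes. The sets $V_j$ increase to $O_t$. The move $V_j$ also
occurs, at a round $\geq j$, in the play defining $O_{tjn}$. So $V_j\cup E_{tn}\subset\tilde O_{tjn}$, and by (\ref{estimate}),
$$c(V_j\cup E_{tn})\leq c(O_{tjn})\leq c(V_j)+2^{-j}\leq c(O_t)+2^{-j}.$$
In the limit, $c(O_t\cup E_{tn})\leq c(O_t)$. Stability now gives the claim.
\end{proof}

The set $N=\tilde O_\emptyset\cup\bigcup_{t,n}(E_{tn}\setminus\tilde O_t)$ thus has capacity $\leq r$, so there is
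$\langle x,y\rangle=\pi(z)\in R$ with $x\notin N$. Then $x\notin\tilde O_\emptyset$. Moreover, whenever
$x\notin\tilde O_t$ and $n\in\gw$, we have $x\notin E_{tn}$, so $x\notin\tilde O_{tjn}$ for some $j$.
Player II can therefore name $z(0),z(1),\dots$ in turn, passing before each number just long enough to have
$x\notin\tilde O_t$ for the resulting position $t$. Each move of $\gs$ is contained in one of these sets $O_t$,
so it omits $x$, and Player II wins.
\end{proof}

\begin{corollary}
\label{innercorollary}
(ZF+AD) Each set $A\subset X$ contains a $\gs$-compact set of capacity $c(A)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{gamelemma} for $R=A\times\baire$ and Fact~\ref{choquet}, for each rational $q<c(A)$ there is a
compact subset of $A$ of capacity $>q$. Choose one for each $q$ and take the union.
\end{proof}

\begin{corollary}
\label{unioncorollary}
(ZF+AD) If $A$ is the union of an increasing sequence $\langle A_\ga:\ga<\lambda\rangle$ of subsets of $X$,
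then $c(A)=\sup_\ga c(A_\ga)$.
\end{corollary}

\begin{proof}
Otherwise, fix $r$ with $\sup_\ga c(A_\ga)<r<c(A)$. Enumerate $\cB$, and for $y\in\baire$ let $W_y$ be the union
of the basic sets with indices $y(0),y(1),\dots$. Put
$$R=\{\langle x,y\rangle: c(W_y)\leq r\text{ and }x\in A_\ga\subset W_y\text{ for some }\ga<\lambda\}.$$
By outer regularity, $\dom(R)=A$. Lemma~\ref{gamelemma}, applied to a number strictly between $r$ and $c(A)$,
gives an analytic $S\subset R$ whose projection $K=\dom(S)$ has capacity $>r$.
Define an analytic relation on $X$ by
$$x\prec x'\iff x'\in K\text{ and }\exists y\ (\langle x,y\rangle\in S\text{ and }x'\notin W_y).$$
If $x\prec x'$, then both points lie in $A$, and some $A_\ga$ contains $x$ but not $x'$. So $x$ enters the union
strictly before $x'$, and $\prec$ is wellfounded. Let $\rho$ be its rank function, and for $x\in K$ let
$K_x=\{x'\in K:\rho(x')\leq\rho(x)\}$.

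If $\langle x,y\rangle\in S$, then $K_x\subset W_y$, because any $x'\in K\setminus W_y$ satisfies $x\prec x'$
and so has larger rank than $x$. Hence $c(K_x)\leq r$ for all $x\in K$. By Fact~\ref{boundedness}, the sets $K_x$
form a countable chain, and their union is $K$. Continuity gives $c(K)\leq r$, a contradiction.
\end{proof}

Corollaries~\ref{propercorollary}, \ref{innercorollary} and~\ref{unioncorollary} together prove Theorem~\ref{maintheorem}.

\end{document}
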